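\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\bad{{\rm Bad}}
\newcommand\id{{\rm Id}}
\newcommand\re{{\rm Re}\,}
\newcommand\diag{{\rm diag}}
\newcommand\diam{{\rm Diam}}
\newcommand\vol{{\rm Vol}}
\newcommand\var{{\rm Var}}

\begin{document}

\title{Scattering matrices and sharp asymptotics for the dimension of bad sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
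Marchese computed to first order the dimension of the set of points which are $\epsilon$-badly approximable by the parabolic points of a Fuchsian lattice, under an assumption on Ford domains and with a non-explicit constant. For every non-uniform Fuchsian lattice we show that this dimension is, up to $O(\epsilon^4)$, the root of an explicit equation involving the scattering matrix. The error term is optimal for every lattice. An oscillation appears at order $\epsilon^4$, so there is no complete expansion in powers of $\epsilon$ and $\log\epsilon$, even for the modular group. We also obtain the first order term for geometrically finite Kleinian groups with cusps in any dimension. The proofs use no coding of the boundary.
\end{abstract}

\maketitle

\section{Introduction and main statements}

For $\epsilon>0$ let $\bad(\epsilon)$ be the set of real numbers $\xi$ such that $|\xi-p/q|\geq\epsilon/q^2$ for every rational $p/q$. Let $E_N$ be the set of irrationals whose partial quotients are at most $N$. After earlier bounds of Jarn\'ik and Kurzweil, Hensley \cite{Hensley} proved that
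$$
\dim_H(E_N)=1-\frac{6}{\pi^2N}-\frac{72\log N}{\pi^4N^2}+O(N^{-2}).
$$
Das, Fishman, Simmons and Urba\'nski \cite{DFSU} extended this to a complete expansion in the functions $N^{-i}\log^jN$. Since $E_{N-2}\subset\bad(\epsilon)\subset E_N$ for $N=\lfloor1/\epsilon\rfloor$, Hensley's formula carries over to $\bad(\epsilon)$. The further terms do not, because the dimensions of $E_{N-2}$ and $E_N$ differ at order $\epsilon^2$.

First order asymptotics for systems of linear forms were obtained by Simmons \cite{Simmons}. Approximation by parabolic points of Kleinian groups was considered by Weil \cite{Weil}. For a one-cusped manifold of finite volume and dimension $n+1$, his bounds on the codimension have orders $\epsilon^{2n}/|\log\epsilon|$ and $\epsilon^{n/2}/|\log\epsilon|$. The closest work to ours is that of Marchese \cite{Marchese}. He proved the asymptotic $1-\Theta\epsilon+o(\epsilon)$ for Fuchsian lattices having a free subgroup of finite index whose Ford domain is an ideal polygon. Whether such a subgroup always exists is left open in \cite{Marchese}, and $\Theta$ is expressed through the eigenfunction and eigenmeasure of a transfer operator.

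We remove this assumption, compute $\Theta$, and continue the expansion as far as it exists. We then extend the first order formula to geometrically finite groups.

\subsection{Notation}

We follow the notation of \cite{Marchese}. Let $\Gamma<{\rm PSL}(2,\RR)$ be a non-uniform lattice of covolume $V$, and let $\cP$ be its set of parabolic points. Fix $\cS=(A_1,\dots,A_p)$ in ${\rm PSL}(2,\RR)$ such that the points $z_j=A_j\cdot\infty$ represent the $p$ cusps. Let $\Gamma_j$ be the stabilizer of $z_j$. Then $A_j^{-1}\Gamma_jA_j$ is generated by a translation $z\mapsto z+\mu_j$ with $\mu_j>0$.

Write $c(G)$ for the lower left entry of $G$. The point $v=G\cdot z_j$, with $G\in\Gamma$, has \emph{denominator} $D(v):=|c(GA_j)|$ and carries the horoball $B_v:=GA_j\{{\rm Im}\,z>1\}$, of diameter $D(v)^{-2}$. Let $\bad(\Gamma,\epsilon)$ be the set of $\xi\in\RR$ such that
\begin{equation}\label{EqBad}
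|\xi-v|\geq\epsilon\,D(v)^{-2}\quad\text{ for every }\quad v\in\cP\setminus\{\infty\}.
\end{equation}
Throughout the paper we suppose that
\begin{equation}\label{EqNonEmpty}
\diam(B_v)=O(1+|v|)\quad\text{ for }\quad v\in\cP\setminus\{\infty\}.
\end{equation}
This is automatic in the usual normalization $\infty\in\cP$. It excludes only a trivial case: if it fails, then $\bad(\Gamma,\epsilon)$ is empty for every $\epsilon$.

For $\re s>1$ define a $p\times p$ matrix by
$$
\Phi_{ij}(s):=\sum|c(A_i^{-1}GA_j)|^{-2s},
$$
where the sum is over those $G\in\Gamma_i\backslash\Gamma/\Gamma_j$ for which the entry is non-zero. Up to elementary factors, $\Phi$ is the scattering matrix of $\Gamma$. Near $s=1$ we have (see \S~\ref{SecKnown})
\begin{equation}\label{EqPole}
\Phi(s)=\frac{aa^\top}{s-1}+H(s),\qquad a_j:=\frac{\mu_j}{\sqrt{\pi V}},
\end{equation}
with $H$ holomorphic. Finally set
$$
Q^0(s):=\frac{2\epsilon^{2s-1}}{2s-1}\,\diag(\mu_1^{-1},\dots,\mu_p^{-1}).
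$$

\subsection{Main statements}

\begin{theorem}\label{ThmMain}
Let $\Gamma$ be any non-uniform Fuchsian lattice. For small $\epsilon>0$ the equation
\begin{equation}\label{EqMain}
\det\big(\id+Q^0(s)\Phi(s)\big)=0
\end{equation}
has exactly one solution $\sigma(\epsilon)$ in the disc $|s-1|<1/|\log\epsilon|$. This solution is real, and
$$
\dim_H\big(\bad(\Gamma,\epsilon)\big)=\sigma(\epsilon)+O(\epsilon^4).
$$
The error term is optimal:
$$
\liminf_{\epsilon\to0}\frac{\dim_H\big(\bad(\Gamma,\epsilon)\big)-\sigma(\epsilon)}{\epsilon^4}
<0<
\limsup_{\epsilon\to0}\frac{\dim_H\big(\bad(\Gamma,\epsilon)\big)-\sigma(\epsilon)}{\epsilon^4}.
$$
\end{theorem}

\begin{corollary}\label{CorMain}
There are constants $c_{i,j}$, determined by $\mu_1,\dots,\mu_p$ and by the Laurent expansion of $\Phi$ at $1$, such that
$$
\dim_H\big(\bad(\Gamma,\epsilon)\big)=1-\sum_{i=1}^4\sum_{j=0}^{i-1}c_{i,j}\,\epsilon^i\log^j(1/\epsilon)+O(\epsilon^4).
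$$
The first ones are
$$
c_{1,0}=\Theta:=\frac{2(\mu_1+\dots+\mu_p)}{\pi V},\qquad
c_{2,1}=2\Theta^2,\qquad
c_{2,0}=2\Theta^2-\frac4{\pi V}\sum_{i,j}H_{ij}(1).
$$
No polynomial in $\epsilon$ and $\log\epsilon$ approximates the dimension with error $o(\epsilon^4)$.
\end{corollary}

\begin{remark}\label{RemModular}
For the modular group $\Phi(s)=\zeta(2s-1)/\zeta(2s)$, and Equation~\eqref{EqMain} becomes
$$
(2s-1)\,\zeta(2s)+2\epsilon^{2s-1}\zeta(2s-1)=0.
$$
In particular, with $\gamma_0$ denoting Euler's constant,
$$
\dim_H\big(\bad(\epsilon)\big)=1-\frac{6\epsilon}{\pi^2}-\frac{72\epsilon^2}{\pi^4}\Big(\log\frac1\epsilon+1-\gamma_0+\frac{\zeta'(2)}{\zeta(2)}\Big)+O(\epsilon^3\log^2\epsilon).
$$
The proof also identifies the oscillation. If $1/\epsilon$ converges modulo $1$ to an irrational $\tau$, then the ratio in Theorem~\ref{ThmMain} converges to $\Psi(\tau)$, where $\Psi$ is given by Equation~\eqref{EqPsi}. Its Fourier series is
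$$
\frac{864}{\pi^7}\sum_{m\geq1}\Big(\sum_{d|m}\frac1d\Big)^2\,\frac{\sin2\pi m\tau}{m}.
$$
\end{remark}

Now let $\Gamma$ be a non-elementary, torsion-free, geometrically finite group of isometries of the upper half-space $\HH^{n+1}$, with limit set $\Lambda$ and critical exponent $\delta$. Suppose that it has $p\geq1$ cusps, of ranks $k_1,\dots,k_p$, and set $k:=\max k_j$. Fix an equivariant family of horoballs $(B_v)_{v\in\cP}$ and put $D(v):=\diam(B_v)^{-1/2}$. Let $\bad(\Gamma,\epsilon)$ be the set of $\xi\in\Lambda\cap\RR^n$ satisfying \eqref{EqBad}. We keep the convention \eqref{EqNonEmpty}.

\begin{theorem}\label{ThmKleinian}
In this setting we have
$$
\dim_H\big(\bad(\Gamma,\epsilon)\big)=\delta-\Theta\,\epsilon^{2\delta-k}+o(\epsilon^{2\delta-k}),
\qquad
\Theta:=\frac{k}{2\delta-k}\sum_{j:\,k_j=k}a_j^2\,\omega_j,
$$
where $\omega_j,a_j>0$ are the counting constants in Equations~\eqref{EqParabolic} and~\eqref{EqCounting}.
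\end{theorem}

\begin{remark}
The bad set does not change when $\Gamma$ is replaced by a subgroup of finite index. By Selberg's lemma, finitely generated groups with torsion are therefore covered too.

For a lattice, let $\mu_j$ be the volume of the horospherical section of the $j$-th cusp. Then $\omega_j=\vol(\mathbb B^n)/\mu_j$, and $a_j^2=2^n\mu_j^2/\big(\vol(\mathbb S^n)\vol(\Gamma\backslash\HH^{n+1})\big)$ by \cite{PP}. Hence
$$
\Theta=\frac{2^n\vol(\mathbb B^n)}{\vol(\mathbb S^n)}\cdot\frac{\mu_1+\dots+\mu_p}{\vol(\Gamma\backslash\HH^{n+1})}.
$$
For example, the set of $z\in\CC$ with $|z-p/q|\geq\epsilon/|q|^2$ for all Gaussian integers $p$ and $q\neq0$ has dimension $2-3\epsilon^2/(2G)+o(\epsilon^2)$, where $G$ is Catalan's constant.
\end{remark}

\subsection{Inclusion-exclusion and strategy of the proof}

Put $T:=1/\epsilon$. A point is bad when the geodesic joining it to $\infty$ makes no cusp excursion of width larger than $T$. The dimension is essentially the abscissa of convergence of a series $F(s)$, obtained from $\Phi(s)$ by keeping only the geodesics between cusps which make no such excursion.

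By inclusion-exclusion, $F$ is an alternating sum over geodesics with some large excursions marked. The pieces between the marked excursions are unconstrained, so each contributes a factor $\Phi$. Each marked excursion contributes roughly $\mu_j^{-1}\int_{|y|>T}|y|^{-2s}dy$, which is an entry of $Q^0$. This suggests
$$
F\approx\Phi-\Phi Q^0\Phi+\dots=\Phi(\id+Q^0\Phi)^{-1}.
$$
We prove an exact formula of this shape, in which $Q^0$ is replaced by a convergent series $Q$. The first significant correction comes from three consecutive excursions and has order $T^{-4}$.

The combinatorial scheme is the cluster method of Goulden and Jackson \cite{GJ} for words with forbidden factors. Theorem~\ref{ThmKleinian} rests on a simpler first passage decomposition. That the loss of dimension is governed by the rate of entry into a small hole is a familiar principle, see \cite{FP,Simmons}. For Poisson laws of cusp excursions in finite volume see \cite{DFL}.

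\subsection*{Contents of this paper}

In \S~\ref{SecBackground} we introduce charts at parabolic points and state the counting results that we use. In \S~\ref{SecDimension} we compare the dimension with exponents of convergence. In \S~\ref{SecProof} we deduce Theorem~\ref{ThmMain} and Corollary~\ref{CorMain} from two propositions, which are proved in \S~\ref{SecCluster} and \S~\ref{SecPerturbative}. Theorem~\ref{ThmKleinian} is proved in \S~\ref{SecKleinian}, which depends only on \S~\ref{SecBackground} and \S~\ref{SecDimension}.

\section{Background}\label{SecBackground}

In this section and the next, $\Gamma$ is as in either of the two theorems. We always take $T=1/\epsilon$ large and write $\bad_T:=\bad(\Gamma,\epsilon)$. Constants $C$ and implied constants depend only on $\Gamma$ and on the horoballs, unless stated otherwise.

Shrinking all horoballs by the same amount rescales $\epsilon$ and leaves the statements invariant. We therefore assume that the open horoballs are pairwise disjoint. If $\infty\in\cP$, we conjugate by a dilation so that $B_\infty$ is the half-space above height $1$. If $\infty\notin\cP$, we define $B_\infty$ to be this half-space.

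\subsection{Charts, edges and paths}

For $v\in\cP\cup\{\infty\}$, a \emph{chart} at $v$ is an isometry $\phi_v$ sending $B_v$ to the half-space above height $1$. For boundary points other than $v$ set $d_v(\xi,\xi'):=|\phi_v(\xi)-\phi_v(\xi')|$.

For $u\neq v$ let $c(u,v)$ be the exponential of half the signed distance between $B_u$ and $B_v$. Then $\phi_u(B_v)$ has diameter $c(u,v)^{-2}$. Thus $c(\infty,v)=D(v)$, and $c(u,v)\geq1$ for $u,v\in\cP$. The map $\phi_u\phi_v^{-1}$ is the inversion of radius $1/c(u,v)$ centered at $\phi_v(u)$, followed by a euclidean isometry. Therefore
\begin{gather}
d_u(v,\xi)\,d_v(u,\xi)=c(u,v)^{-2},\label{EqInv}\\
d_u(\xi,\xi')=\frac{d_v(\xi,\xi')}{c(u,v)^2\,d_v(u,\xi)\,d_v(u,\xi')},\label{EqDist}\\
c(u,w)=c(u,v)\,d_v(u,w)\,c(v,w).\label{EqMult}
\end{gather}
The last identity follows by applying the first one three times. By \eqref{EqInv}, a limit point $\xi\notin\cP\cup\{\infty\}$ belongs to $\bad_T$ if and only if $d_v(\infty,\xi)\leq T$ for every $v\in\cP\setminus\{\infty\}$.

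The group $\Gamma$ acts freely on ordered pairs $(u,v)$ of distinct parabolic points. An orbit $e$ is called an \emph{edge}, and $c(e):=c(u,v)$. Let $E_{ij}$ be the set of edges going from the $i$-th cusp to the $j$-th one. We set $\Phi_{ij}(s):=\sum_{e\in E_{ij}}c(e)^{-2s}$, which agrees with the previous definition for Fuchsian lattices.

In the next two lemmas all points are parabolic, except that $u$ and $v_0$ may also be $\infty$.

\begin{lemma}\label{LemOrder}
Let $u,v,v',w$ be distinct, with $d_v(u,w)\geq3$, $d_{v'}(u,w)\geq3$ and $c(u,v)\leq c(u,v')$. Then
$$
d_v(v',w)\leq c(v,v')^{-2},\qquad d_{v'}(u,v)\leq c(v,v')^{-2},\qquad c(u,v')\geq2c(u,v).
$$
\end{lemma}

\begin{proof}
Equation~\eqref{EqMult} gives $d_{v'}(u,v)\leq1$, so $d_{v'}(v,w)\geq2$. The first inequality follows from \eqref{EqInv}. It implies $d_v(u,v')\geq2$, and the other two follow from \eqref{EqInv} and \eqref{EqMult}.
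\end{proof}

Thus the points $v$ with $d_v(u,w)\geq3$ are strictly ordered by $c(u,v)$. They satisfy $c(u,v)<c(u,w)$, so there are finitely many of them when $u\in\cP$.

A \emph{path} is a sequence $(v_0,v_1,\dots)$ in which consecutive points are distinct. It is \emph{deep} if $d_{v_l}(v_{l-1},v_{l+1})\geq20$ at every inner vertex.

\begin{lemma}\label{LemPath}
The vertices of a deep path are distinct, and $c(v_0,v_{l+1})\geq19\,c(v_0,v_l)$ for $l\geq1$. Moreover
$$
d_{v_l}(v_{l+1},v_r)\leq\frac{1}{19\,c(v_l,v_{l+1})^2}\ \text{ for }r>l,
\qquad
d_{v_l}(v_{l-1},v_r)\leq\frac{1}{19\,c(v_{l-1},v_l)^2}\ \text{ for }r<l.
$$
\end{lemma}

\begin{proof}
We argue by induction on $r-l$, the case $r=l+1$ being trivial. For $r\geq l+2$ the inductive hypothesis gives $d_{v_{l+1}}(v_l,v_r)\geq19$. Hence $v_r\neq v_l$, and \eqref{EqInv} gives the first bound. The second bound is symmetric. The growth of $c(v_0,v_l)$ follows from \eqref{EqMult}.
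\end{proof}

\subsection{Counting and Dirichlet's theorem}\label{SecKnown}

We refer to \cite{Bowditch} for geometrical finiteness. Let $v$ belong to the $j$-th cusp. In the chart at $v$, the stabilizer $\Gamma_v$ acts cocompactly on an affine subspace of dimension $k_j$, and $\Lambda\setminus\{v\}$ stays at bounded distance from this subspace. Hence there is $\omega_j>0$ such that, uniformly for $\rho\geq1$ and $\xi,\xi'\in\Lambda\setminus\{v\}$,
\begin{equation}\label{EqParabolic}
\sharp\{\gamma\in\Gamma_v:d_v(\xi,\gamma\xi')\leq\rho\}=\omega_j\rho^{k_j}+O(\rho^{k_j-1}).
\end{equation}

We have $\delta>k/2$, and the Bowen-Margulis measure $m_{\rm BM}$ is finite \cite{DOP} and mixing \cite{Babillot}. Edges correspond to common perpendiculars between cusp neighbourhoods, of length $2\log c(e)$. Thus Theorem~1 in \cite{PP} gives
\begin{equation}\label{EqCounting}
\sharp\{e\in E_{ij}:c(e)\leq X\}\sim\frac{a_ia_j}{\delta}X^{2\delta},\qquad a_j:=\frac{\|\sigma_j\|}{\sqrt{\|m_{\rm BM}\|}},
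\end{equation}
where $\sigma_j$ is the skinning measure of the $j$-th cusp neighbourhood, which is finite and non-zero.

For a Fuchsian lattice we use the charts $\phi_v=(GA_j)^{-1}$, where $v=G\cdot z_j$. These are unique up to translation by $\mu_j\ZZ$. For an edge in $E_{ij}$ represented by $(u,v)$ we have
\begin{equation}\label{EqTransition}
\phi_u\phi_v^{-1}(x)=\alpha-\frac{b}{x-\beta},\quad\text{ where }\quad\alpha=\phi_u(v),\quad\beta=\phi_v(u),\quad b=c(u,v)^{-2}.
\end{equation}
The edge determines the point $(\alpha,\beta,b)$ of $\Omega_{ij}:=\RR/\mu_i\ZZ\times\RR/\mu_j\ZZ\times[0,1]$.

The equidistribution of $(\alpha,\beta)$ goes back to Good \cite{Good}. Since the geodesic flow is exponentially mixing \cite{Ratner}, the equidistribution theorem with error term of \cite{PP} (see also \S~12.3 in \cite{BPP}) gives $\eta_0>0$ and $\ell$ such that, for smooth periodic functions $\psi,\psi'$,
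$$
\sum_{e\in E_{ij},\,c\leq X}\psi(\alpha)\psi'(\beta)=\frac{X^2}{\pi V}\int_0^{\mu_i}\!\psi\int_0^{\mu_j}\!\psi'+O\big(X^{2-\eta_0}\|\psi\|_{C^\ell}\|\psi'\|_{C^\ell}\big).
$$
Approximating indicator functions from above and below, we get $0<\eta<1$ such that, uniformly over arcs $I,J$,
\begin{equation}\label{EqBoxes}
\sharp\{e\in E_{ij}:c\leq X,\ \alpha\in I,\ \beta\in J\}=\frac{|I||J|}{\pi V}X^2+O(X^{2-\eta}).
\end{equation}
Equation~\eqref{EqPole} follows by partial summation.

We return to the general case. The next lemma is the Dirichlet theorem of \cite{Patterson,SV}.

\begin{lemma}\label{LemDirichlet}
There is $M\geq1$ such that for any $u\in\cP$, $\xi\in\Lambda\setminus\cP$ and $X>M$ there is $w\in\cP\setminus\{u\}$ with
$$
c:=c(u,w)\leq X,\qquad d_u(w,\xi)\leq\frac{M}{cX},\qquad d_w(u,\xi)\geq\frac{X}{Mc}.
$$
\end{lemma}

\begin{proof}
Choose $M$ so that the convex hull of $\Lambda$ lies within distance $\log M$ of $\bigcup_{v\in\cP}B_v$. In the chart at $u$, the point at height $h=M/X^2$ above $\xi$ is then within distance $\log M$ of some $B_w$ with $w\neq u$. This means that $d_u(w,\xi)^2+h^2\leq hM/c^2$, which gives the first two inequalities. The third follows from \eqref{EqInv}.
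\end{proof}

As $X\to\infty$ these points $w$ converge to $\xi$, and consequently $c(u,w)\to\infty$.

\section{Dimension and exponents of convergence}\label{SecDimension}

For $\kappa\in\RR$ and distinct $u,v,w\in\cP$ set
$$
z_\kappa(u,v,w):=d_v(u,w)+\kappa\big(c(u,v)^{-2}+c(v,w)^{-2}\big).
$$
The edge of $(u,w)$ is \emph{$(T,\kappa)$-free} if $z_\kappa(u,v,w)\leq T$ for every $v\neq u,w$. When $\kappa=0$ we call it \emph{$T$-free}. Let $\delta_\kappa(T)$ be the infimum of those $s\geq0$ for which $\sum c(e)^{-2s}$ converges, the sum being over the $(T,\kappa)$-free edges. The term in $\kappa$ absorbs the errors made when geodesics are cut or concatenated, so that no precision in $T$ is lost.

\begin{lemma}\label{LemLower}
Let $X\geq1$. Suppose that some $E_{ij}$ contains $N\geq1$ edges which are $(T,1)$-free and satisfy $X\leq c<2X$. Then
$$
\dim_H(\bad_T)\geq\frac{\log N}{2\log(CX)}.
$$
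\end{lemma}

\begin{proof}
Put $v_0:=\infty$ and fix $v_1\neq\infty$ in the $i$-th cusp. For $v\neq v_0,v_1$ we have
$$
d_v(\infty,v_1)=\frac{\diam(B_v)}{|v-v_1|}\leq\frac{D(v_1)}{D(v)}.
$$
By \eqref{EqNonEmpty}, the middle term is bounded for $|v-v_1|\geq1$ and the last one is bounded for $|v-v_1|\leq1$. So we may assume that $d_v(\infty,v_1)\leq T-1$ for all such $v$.

By \eqref{EqParabolic} there is a constant $Y$ such that, for any $v\in\cP$ and $\xi,\xi'\in\Lambda\setminus\{v\}$, some $\gamma\in\Gamma_v$ satisfies $20\leq d_v(\xi,\gamma\xi')\leq Y$. We build a tree of deep paths starting with $(v_0,v_1)$. Given $(v_0,\dots,v_l)$ with $l$ odd, we choose for each of the $N$ edges one point $v_{l+1}$ such that $(v_l,v_{l+1})$ represents this edge and $20\leq d_{v_l}(v_{l-1},v_{l+1})\leq Y$. For $l$ even we do the same with the reversed edges, which are also $(T,1)$-free.

By Lemma~\ref{LemPath} we have $19\leq d_{v_l}(\infty,v_r)\leq Y+1$ for $0<l<r$. Hence $|v_r-v_l|\leq D(v_l)^{-2}$, and each infinite branch converges to a point $\xi\in\Lambda$. Moreover $D(v_{l+1})\leq2(Y+1)X\,D(v_l)$.

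We claim that $d_v(\infty,v_r)\leq T$ for all $v\neq\infty,v_r$. This is clear if $v$ is one of $v_1,\dots,v_{r-1}$, or if $d_v(\infty,v_r)<3$. Otherwise $D(v)<D(v_r)$, and we let $l\geq0$ be minimal with $D(v)<D(v_{l+1})$. Lemma~\ref{LemOrder} gives $d_v(\infty,v_l)\leq c(v_l,v)^{-2}$ and $d_v(v_{l+1},v_r)\leq c(v,v_{l+1})^{-2}$. Therefore $d_v(\infty,v_r)\leq z_1(v_l,v,v_{l+1})\leq T$ if $l\geq1$, and $d_v(\infty,v_r)\leq d_v(\infty,v_1)+1\leq T$ if $l=0$. The claim is proved. Letting $r\to\infty$ we get $\xi\in\bad_T$.

Consider two branches which agree up to $v_l$ and then continue with $v\neq v'$. Let $\xi,\xi'$ be their limits. Equation~\eqref{EqMult} gives $d_{v_l}(v,v')\geq1/(4X^2)$, so $d_{v_l}(\xi,\xi')\geq1/(8X^2)$ by Lemma~\ref{LemPath}. By \eqref{EqDist}, $|\xi-\xi'|$ is at least a constant, independent of $l$, times $(CX)^{-2l}$, where $C=2(Y+1)$. Thus a subset of $\bad_T$ admits a Lipschitz map onto the boundary of the $N$-ary tree with metric $(CX)^{-2l}$. The latter has dimension $\log N/(2\log(CX))$.
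\end{proof}

\begin{lemma}\label{LemCut}
Let $\xi\in\bad_T$. There is $u\in\cP\setminus\{\infty\}$ with $d_u(\infty,\xi)\geq1/(2M)$. For any such $u$ and any $X\geq8M^2$, let $w$ and $c$ be given by Lemma~\ref{LemDirichlet}. Then $w\neq\infty$, the edge of $(u,w)$ is $(T,-8M)$-free, and
$$
d_u(\infty,w)\geq\frac12d_u(\infty,\xi),\qquad d_w(\infty,\xi)\geq\frac{X}{2Mc}\geq\frac1{2M}.
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemDirichlet} at any $u_0\neq\infty$ and let $X\to\infty$. The resulting points $u$ satisfy $d_u(u_0,\xi)\geq1/M$, while $d_u(u_0,\infty)\to0$ by \eqref{EqInv}. This gives the first assertion.

We have $d_u(w,\xi)\leq1/(8M)$, so $d_u(\infty,w)\geq d_u(\infty,\xi)/2\geq1/(4M)$. Hence $w\neq\infty$ and $d_w(\infty,u)\leq4M/c^2\leq X/(2Mc)$. The bound for $d_w(\infty,\xi)$ follows.

Finally suppose that $d_v(u,w)>T\geq8M$. By \eqref{EqInv}, both $d_u(v,w)$ and $d_w(u,v)$ are less than $1/(8M)$. Thus $d_u(\infty,v)$ and $d_w(v,\xi)$ are at least $1/(8M)$, and in particular $v\neq\infty$. Using \eqref{EqInv} again,
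$$
d_v(u,w)\leq d_v(u,\infty)+d_v(\infty,\xi)+d_v(\xi,w)\leq T+8M\big(c(u,v)^{-2}+c(v,w)^{-2}\big).
$$
So the edge is $(T,-8M)$-free.
\end{proof}

\begin{proposition}\label{PropSandwich}
We have $\delta_1(T)\leq\dim_H(\bad_T)\leq\delta_{-8M}(T)$.
\end{proposition}

\begin{proof}
If $0<s<\delta_1(T)$, then Lemma~\ref{LemLower} applies with $N\geq X^{2s}$ for arbitrarily large $X$. This gives the first inequality.

Let $\xi\in\bad_T$. By Lemma~\ref{LemCut} there is $u\in\cP$ such that $\xi$ lies in infinitely many of the balls $\{d_u(w,\cdot)\leq Mc(u,w)^{-2}\}$ for which $(u,w)$ is $(T,-8M)$-free. Fix $u$ and a bounded region in the chart at $u$. By \eqref{EqParabolic}, each edge accounts for a bounded number of balls meeting this region. For $s>\delta_{-8M}(T)$ the $s$-th powers of their radii are summable, so their limsup set has dimension at most $s$. We conclude by countable stability.
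\end{proof}

\section{Proof of Main Theorem~\ref{ThmMain}}\label{SecProof}

From here until the end of \S~\ref{SecPerturbative}, $\Gamma$ is a Fuchsian lattice. Let
$$
\Delta:=\{s\in\CC:|s-1|<1/\log T\}.
$$
On this disc $|T^{-2s}|$ is comparable to $T^{-2}$.

\subsection{A smooth threshold}

Let $\chi^+$ be the distribution function of $T+T^{-3}\sum_{j\geq1}2^{-j}\upsilon_j$, where the $\upsilon_j$ are independent and uniform on $[0,1]$. Put $\chi^-(x):=\chi^+(x+T^{-3})$. In what follows $(\chi,\kappa)$ is either $(\chi^-,1)$ or $(\chi^+,-8M)$. The function $\chi$ is smooth and increases from $0$ to $1$ within $[T-T^{-3},T+T^{-3}]$. Differentiating once each of the first $r$ factors of the convolution gives
\begin{equation}\label{EqChi}
\|\chi^{(r)}\|_\infty\leq\prod_{j=1}^r\big(2^{j+1}T^3\big).
\end{equation}

For an edge $e$ represented by $(u,w)$ define
$$
W(e):=\prod_{v\neq u,w}\big(1-\chi(z_\kappa(u,v,w))\big),\qquad F_{ij}(s):=\sum_{e\in E_{ij}}W(e)\,c(e)^{-2s}.
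$$
The product is finite by Lemma~\ref{LemOrder}. For $(\chi^-,1)$, the weight $W$ vanishes unless $e$ is $(T,1)$-free. For $(\chi^+,-8M)$, it equals $1$ on every $(T,-8M)$-free edge. By Proposition~\ref{PropSandwich}, $\dim_H(\bad_T)$ lies between the abscissas of convergence of $\sum_{i,j}F_{ij}$ for these two choices.

\begin{proposition}\label{PropCluster}
There are matrices $F^0,U,U',Q$, holomorphic on $\Delta$, with $U$ and $U'$ invertible, such that
\begin{equation}\label{EqCluster}
F=F^0+U\,\Phi\,(\id+Q\Phi)^{-1}U'
\end{equation}
at every $s\in\Delta$ with $\re s>1+1/(2\log T)$.
\end{proposition}

\begin{proposition}\label{PropQ}
We have $Q=Q^0+O(T^{-4})$ uniformly on $\Delta$. Moreover there are an odd function $\Psi$ with $\Psi(0^+)>0$ and a countable set $\cN=-\cN$, both independent of $(\chi,\kappa)$, with the following property. Suppose that $\tau\notin\cN$, that $T\to\infty$ with $T\to\tau$ modulo every $\mu_j$, and that $s=1+O(1/T)$. Then
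$$
T^4\,a^\top\big(Q(s)-Q^0(s)\big)a\to-\Psi(\tau).
$$
\end{proposition}

\subsection{End of the proof of Theorem~\ref{ThmMain}}

On $\Delta$ the matrix $Q$ is invertible and is $O(1/T)$. Set
$$
J:=(\id+QH)^{-1},\qquad f(s):=s-1+a^\top JQa.
$$
By \eqref{EqPole} and the formulas for a perturbation of rank one,
$$
\det(\id+Q\Phi)=\frac{f(s)}{(s-1)\det J},\qquad(\id+Q\Phi)^{-1}=J-\frac{JQaa^\top J}{f(s)}.
$$
We have $f(s)=s-1+O(1/T)$. By Rouch\'e's theorem, $f$ has exactly one zero $s_T$ in $\Delta$, and $s_T=1+O(1/T)$. Since
$$
\Phi(\id+Q\Phi)^{-1}=Q^{-1}\big(\id-(\id+Q\Phi)^{-1}\big),
$$
the right hand side of \eqref{EqCluster} has a pole at $s_T$ and no other pole in $\Delta$.

Let $s_\ast\leq1$ be the abscissa of convergence of $\sum F_{ij}$. The matrix $F$ is holomorphic for $\re s>s_\ast$, so $s_\ast\geq\re s_T$, and therefore $s_\ast\in\Delta$. The coefficients of the series are non-negative. By Landau's theorem $s_\ast$ is a singular point, and so $s_\ast=s_T$.

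Define $f^0$ in the same way as $f$, with $Q^0$ in place of $Q$. It has a unique zero $\sigma(\epsilon)=1+O(1/T)$ in $\Delta$, which is real by symmetry. We have $f^0(1)\sim\Theta/T$, so $\sigma(\epsilon)\neq1$, and $\sigma(\epsilon)$ is the unique solution of \eqref{EqMain}. Cauchy's estimate gives $(f^0)'=1+O(T^{-1}\log T)$ for $s=1+O(1/T)$. Proposition~\ref{PropQ} gives $f-f^0=a^\top(Q-Q^0)a+O(T^{-5})$. Hence
$$
s_T-\sigma(\epsilon)=-a^\top\big(Q(s_T)-Q^0(s_T)\big)a+o(T^{-4}).
$$
This holds for both choices of $(\chi,\kappa)$. It follows that $\dim_H(\bad_T)=\sigma(\epsilon)+O(T^{-4})$, and that
$$
T^4\big(\dim_H(\bad_T)-\sigma(\epsilon)\big)\to\Psi(\tau)
$$
along the sequences in Proposition~\ref{PropQ}.

Choose a small $\tau>0$ outside $\cN$, so that $\Psi(-\tau)<0<\Psi(\tau)$. By simultaneous approximation there is a sequence $T_m\to\infty$ which tends to $0$ modulo every $\mu_j$. The two sequences $T_m\pm\tau$ prove optimality. \qed

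\subsection{Proof of Corollary~\ref{CorMain}}

Write $s=1-\epsilon w$ and $L:=\log(1/\epsilon)$. The equation $f^0(s)=0$ becomes
$$
w=a^\top\big(\id+\epsilon\,q\,H(1-\epsilon w)\big)^{-1}q\,a,\qquad q:=\frac{2e^{2w\epsilon L}}{1-2\epsilon w}\,\diag(\mu_j^{-1}).
$$
The right hand side is analytic in the three variables $w,\epsilon,\epsilon L$, and equals $\Theta$ when the last two vanish. By the implicit function theorem, $w$ is a convergent power series in $\epsilon$ and $\epsilon L$. Its linear terms give $c_{2,0}$ and $c_{2,1}$, and the expansion follows from Theorem~\ref{ThmMain}.

Suppose that a polynomial in $\epsilon$ and $L$ approximated the dimension up to $o(\epsilon^4)$. Then the ratio in Theorem~\ref{ThmMain} would equal a finite combination of terms $\epsilon^iL^j$, with $i\in\ZZ$, plus $o(1)$. It would thus have a limit in $[-\infty,+\infty]$, contradicting the theorem. \qed

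\section{The cluster expansion: proof of Proposition~\ref{PropCluster}}\label{SecCluster}

\subsection{Sums over one edge}

For $f\in C^1(\Omega_{ij})$ and $\re s>1$ set $\cE f:=\sum_{e\in E_{ij}}c^{-2s}f(\alpha,\beta,b)$. Let $\Pi f$ be the mean value of $f(\alpha,\beta,0)$ over the torus. Define the functional $R$ by
$$
\cE=\Phi_{ij}(s)\,\Pi+R.
$$
It vanishes on constants.

\begin{lemma}\label{LemR}
The functional $R$ extends holomorphically to $\re s>1-\eta/6$. For $s\in\Delta$ we have
$$
|Rf|\leq C\log T\,\big(\|f\|_\infty+T^{-10}\|\nabla f\|_\infty\big).
$$
\end{lemma}

\begin{proof}
We have $Rf=2s\int_1^\infty\Sigma(X)X^{-2s-1}dX$, where $\Sigma(X):=\sum_{c\leq X}\big(f(\alpha,\beta,b)-\Pi f\big)$. Clearly $\Sigma(X)=O(X^2\|f\|_\infty)$.

Replacing $b$ by $0$ changes $\Sigma(X)$ by $O(\|f\|_{C^1}\log2X)$. Cut the torus into boxes of side about $X^{-\eta/3}$ and apply \eqref{EqBoxes} to each of them. This gives $\Sigma(X)=O(X^{2-\eta/3}\|f\|_{C^1})$, and the extension follows.

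For $s\in\Delta$ we use the first bound for $X\leq T^{60/\eta}$, where $X^{|s-1|}$ is bounded, and the second bound for larger $X$.
\end{proof}

Let $f$ be a smooth function of $r$ edges, that is of $r$ triples $(\alpha,\beta,b)$. For a set $S$ of these edges, $\partial_S$ denotes any derivative which differentiates once in one of the three variables of each edge in $S$. Applying Lemma~\ref{LemR} to one edge at a time, we obtain
\begin{equation}\label{EqTensor}
|R^{\otimes r}f|\leq(C\log T)^r\max_{S,\,\partial_S}T^{-10|S|}\|\partial_Sf\|_\infty.
\end{equation}
The same bound holds when some of the factors $R$ are replaced by $\Pi$.

\subsection{Sums over paths}

Consider a path $(v_0,\dots,v_{m+1})$ in $\cP$, where $v_l$ belongs to the cusp $j_l$. Let $e_l$ be the edge of $(v_l,v_{l+1})$, with coordinates $(\alpha_l,\beta_l,b_l)$. For $1\leq l\leq m$ put
$$
y_l:=\phi_{v_l}(v_{l+1})-\phi_{v_l}(v_{l-1})\in\alpha_l-\beta_{l-1}+\mu_{j_l}\ZZ.
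$$
Paths modulo $\Gamma$ correspond bijectively to choices of $e_0,\dots,e_m$ and of $y_1,\dots,y_m$ in these cosets. When all $|y_l|\geq T/2$, define
\begin{equation}\label{EqRecursion}
y_m^+:=y_m,\quad y_l^+:=y_l-\frac{b_l}{y_{l+1}^+},\qquad y_1^-:=y_1,\quad y_l^-:=y_l-\frac{b_{l-1}}{y_{l-1}^-},
\end{equation}
and then
$$
x_l:=y_l^++y_l^--y_l,\qquad b_l^+:=b_l\prod_{i=l+1}^m\frac{b_i}{(y_i^+)^2},\qquad b_l^-:=b_{l-1}\prod_{i=1}^{l-1}\frac{b_{i-1}}{(y_i^-)^2}.
$$
By \eqref{EqTransition} we have $y_l^+=\phi_{v_l}(v_{m+1})-\phi_{v_l}(v_{l-1})$ and $y_l^-=\phi_{v_l}(v_{l+1})-\phi_{v_l}(v_0)$. Hence $|x_l|=d_{v_l}(v_0,v_{m+1})$. By \eqref{EqMult},
$$
b_l^+=c(v_l,v_{m+1})^{-2},\qquad b_l^-=c(v_0,v_l)^{-2},\qquad c(v_0,v_{m+1})=\prod_{l=0}^mc(e_l)\prod_{l=1}^m|y_l^+|.
$$
In particular $z_l:=|x_l|+\kappa(b_l^++b_l^-)$ equals $z_\kappa(v_0,v_l,v_{m+1})$.

These formulas make sense for arbitrary real $y_l$ and arbitrary $b_l\in[0,1]$. Set
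$$
G_m:=\prod_{l=1}^m|y_l^+|^{-2s}\chi(z_l)\quad\text{ if all }|y_l|\geq T/2,\qquad G_m:=0\quad\text{ otherwise}.
$$
The function $G_m$ is smooth, because $z_l=|y_l|+O(1)$. Let $\widetilde G_m$ be its sum over all $y_l\in\alpha_l-\beta_{l-1}+\mu_{j_l}\ZZ$. This is a function of $m+1$ edges, which does not depend on $\alpha_0$ or $\beta_m$. We put $\widetilde G_0:=1$.

Expand the product defining $W(e)$ as a sum over finite sets of points $v$, and list each set in increasing order of $c(u,v)$. By Lemma~\ref{LemOrder}, every non-zero term gives a path from $u$ to $w$ with all $|y_l|\geq T/2$. By Lemma~\ref{LemPath}, every such path has distinct vertices and lists them in this order. Therefore
\begin{equation}\label{EqInclusion}
F_{j_0j}(s)=\sum_{m\geq0}(-1)^m\sum_{j_1,\dots,j_m}\cE^{\otimes(m+1)}\widetilde G_m,\qquad\text{ where }j_{m+1}=j.
\end{equation}
Let $s\in\Delta$ with $\re s>1+1/(2\log T)$. Then $\Phi(\re s)=O(\log T)$, and the series converges absolutely by the case $S=\emptyset$ of the next lemma.

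\begin{lemma}\label{LemDerivatives}
For $s\in\Delta$, $m\geq1$ and every $S$ we have $\|\partial_S\widetilde G_m\|_\infty\leq(C/T)^m\,T^{3|S|}$.
\end{lemma}

\begin{proof}
Fix a real point where all $|y_l|\geq T/2$, and let the variables $\alpha_i,\beta_i,b_i$ range over the complex polydisc of radius $1$ around it. There we have $|b_i|\leq2$, $|y_l^\pm-y_l|\leq1$ and $|y_l^\pm|\geq T/3$. Replacing $|x_l|$ and $|y_l^+|$ by $\pm x_l$ and $\pm y_l^+$, with the sign of $y_l$, we extend $z_l$ and $\prod|y_l^+|^{-2s}$ holomorphically.

By Cauchy's estimate, every $\partial_S$ of this product is at most $C^m\prod|y_l|^{-2\re s}$. The sum of this bound over the $y_l$ is at most $(C/T)^m$. By the Leibniz rule, it is enough to prove that
\begin{equation}\label{EqProductChi}
\Big|\partial_S\prod_{l=1}^m\chi(z_l)\Big|\leq C^mT^{3|S|}.
\end{equation}

Say that the edges $e_{l+r}$ and $e_{l-1-r}$ are at distance $r$ from $l$, and put $\theta:=18/T^2$. Changing the variables of an edge at distance $r$ changes $z_l$ by $O(\theta^r)$. Indeed, a change in $e_{l+r}$ moves $y^+_{l+r}$ by $O(1)$, and each step of \eqref{EqRecursion} contracts this change by a factor $\theta$. The quantities $y_l^--y_l$ and $b_l^-$ are unaffected, and $|b_l^+|\leq2\theta^{m-l}\leq2\theta^r$. The case of $e_{l-1-r}$ is symmetric. For non-empty $I\subset S$, Cauchy's estimate now gives
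$$
|\partial_Iz_l|\leq C\theta^{r(I,l)},
$$
where $r(I,l)$ is the largest distance from $l$ of an edge in $I$.

By the chain rule, the derivative in \eqref{EqProductChi} is a sum over partitions of $S$ into blocks $I$, with an index $l(I)$ assigned to each block. The corresponding term is
$$
\prod_l\chi^{(n_l)}(z_l)\prod_I\partial_Iz_{l(I)},
$$
where $n_l$ is the number of blocks assigned to $l$. Order the blocks assigned to $l$ by their values $r_1\leq r_2\leq\dots$ of $r(I,l)$. These blocks are disjoint, so $j\leq2r_j+2$. By \eqref{EqChi} we get $|\chi^{(n_l)}|\leq\prod_j\big(8T^3\,4^{r_j}\big)$. Each term is thus at most $(CT^3)^{|S|}\prod_I(4\theta)^{r(I,l(I))}$.

The sum of these last products is at most
$$
\prod_{l=1}^m\ \prod_{\emptyset\neq I\subset S}\big(1+(4\theta)^{r(I,l)}\big)\leq\exp\Big(m\sum_{r\geq0}2^{2r+2}(4\theta)^r\Big)\leq C^m.
$$
Since $|S|\leq m+1$, this proves \eqref{EqProductChi}.
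\end{proof}

\subsection{Resummation}

Substitute $\cE=\Phi\,\Pi+R$ at every edge in \eqref{EqInclusion}. Suppose that $b_l=0$ for some $1\leq l\leq m-1$. Then the recursions \eqref{EqRecursion} decouple at $e_l$. Moreover $b_i^+=0$ for $i\leq l$, and $b_i^-=0$ for $i>l$. Hence
$$
G_m=G_l(y_1,\dots,y_l;\,b_0,\dots,b_{l-1},0)\cdot G_{m-l}(y_{l+1},\dots,y_m;\,0,b_{l+1},\dots,b_m).
$$
The variable $\alpha_l$ enters only the first factor, and $\beta_l$ only the second. So every term factorizes at the edges which carry $\Pi$.

For $m\geq1$ define a matrix $Q_m$, diagonal when $m=1$, by
$$
(Q_m)_{j_1j_m}:=\sum_{j_2,\dots,j_{m-1}}\big(\Pi\otimes R^{\otimes(m-1)}\otimes\Pi\big)\widetilde G_m.
$$
Define $U_m$, $U'_m$ and $F^0_m$ in the same way, replacing by $R$ respectively the first $\Pi$, the last $\Pi$, and both. They are indexed by $(j_0,j_m)$, $(j_1,j_{m+1})$ and $(j_0,j_{m+1})$, and the intermediate indices are summed over. All these matrices are holomorphic on $\Delta$. By \eqref{EqTensor} and Lemma~\ref{LemDerivatives}, their norms are at most
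\begin{equation}\label{EqCrude}
(C\log T)^{m+1}T^{-m}.
\end{equation}

Summing over $m\geq1$, set
\begin{align*}
Q&:=\sum(-1)^{m-1}Q_m,& F^0&:=\sum(-1)^mF^0_m,\\
U&:=\id+\sum(-1)^mU_m,& U'&:=\id+\sum(-1)^mU'_m.
\end{align*}
These series converge uniformly on $\Delta$, and $U,U'=\id+o(1)$. The terms of \eqref{EqInclusion} with no $\Pi$ add up to $F^0$. Those with exactly $r+1$ factors $\Pi$ add up to $U\Phi(-Q\Phi)^rU'$. When $\re s>1+1/(2\log T)$ we have $\Phi=O(\log T)$, so the rearrangement is absolutely convergent. Summing over $r$ gives \eqref{EqCluster}. \qed

\section{Perturbative estimate: proof of Proposition~\ref{PropQ}}\label{SecPerturbative}

All estimates in this section are uniform for $s\in\Delta$. In the definition of $Q_m$ we have $b_0=b_m=0$, so that $z_l=|x_l|$. Put
$$
g(y):=|y|^{-2s}\chi(|y|),\qquad\bar g:=\int_\RR g,\qquad g_j(x):=\sum_{y\in x+\mu_j\ZZ}g(y)-\frac{\bar g}{\mu_j}.
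$$
The function $g$ is even, with $\|g\|_{L^1}=O(T^{-1})$ and total variation $\var(g)=O(T^{-2})$. Thus $g_j$ has mean zero on $\RR/\mu_j\ZZ$, and both its variation and its supremum are $O(T^{-2})$.

We use the following consequence of \eqref{EqTensor}. If $f$ is a function of $r$ edges with $1\leq r\leq3$, then
\begin{equation}\label{EqNegligible}
f=\text{const}+O(T^{-5})\ \text{ and }\ \partial_Sf=O(T^{3|S|})\ \text{ for all }S\neq\emptyset
\quad\Longrightarrow\quad R^{\otimes r}f=o(T^{-4}).
\end{equation}
In the applications below, the bound on derivatives follows from Lemma~\ref{LemDerivatives} or directly from \eqref{EqChi}.

\subsection{The terms with $m\neq3$}

For $m=1$ we have $Q_1=\bar g\,\diag(\mu_j^{-1})=Q^0+O(T^{-5})$.

For $m=2$, the two factors $\Pi$ turn $\widetilde G_2$ into $(\mu_{j_1}\mu_{j_2})^{-1}$ times
$$
\iint|y_1y_2-b|^{-2s}\chi(|x_1|)\chi(|x_2|)\,dy_1dy_2,\qquad x_1=y_1-\frac b{y_2},\quad x_2=y_2-\frac b{y_1},
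$$
where $b=b_1$ and the integral is over $|y_1|,|y_2|\geq T/2$. By the contraction principle, each $(x_1,x_2)$ with $|x_1|,|x_2|\geq T-1$ comes from exactly one such $(y_1,y_2)$. The Jacobian is $1-b^2(y_1y_2)^{-2}$, and $y_1y_2-b=x_1x_2+b+O(T^{-2})$. The integral therefore equals
$$
\iint g(x_1)g(x_2)\Big(1-\frac{2sb}{x_1x_2}+O(T^{-4})\Big)dx_1dx_2=\bar g^2+O(T^{-6}),
$$
because $g$ is even. By \eqref{EqNegligible}, $Q_2=o(T^{-4})$.

For $m=4$ we have $G_4=(1+O(T^{-2}))\prod g(y_l)$, unless some $|y_l|$ is within distance $1$ of $T$. These exceptional terms contribute $O(T^{-2}\cdot T^{-3})$ to the sum over the $y_l$. Hence $\widetilde G_4=\prod_l(\bar g/\mu_{j_l})+O(T^{-5})$, and $Q_4=o(T^{-4})$ by \eqref{EqNegligible}.

By \eqref{EqCrude}, the terms with $m\geq5$ add up to $o(T^{-4})$. In conclusion,
\begin{equation}\label{EqQ3Only}
Q=Q^0+Q_3+o(T^{-4}).
\end{equation}

\subsection{Three consecutive excursions}

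For $m=3$ we have the exact identities
$$
x_2=y_2-\frac{b_1}{y_1}-\frac{b_2}{y_3},\qquad y_1^+y_2^+y_3^+=y_1x_2y_3.
$$
Thus $G_3=|y_1y_3|^{-2s}\chi(|x_1|)\chi(|x_3|)\,g(x_2)$. The two factors $\Pi$ integrate over $y_1$ and $y_3$.

Since $x_1=y_1+O(1/T)$, we have $\chi(|x_1|)=\chi(|y_1|)$ unless $|y_1|=T+O(1/T)$. After integrating over $y_1,y_3$ and summing over $y_2$, replacing $\chi(|x_1|)$ by $\chi(|y_1|)$ costs $O(T^{-3}\cdot T^{-1}\cdot T^{-1})$. The same holds for $x_3$. By \eqref{EqNegligible},
\begin{equation}\label{EqQ3}
(Q_3)_{il}=\frac1{\mu_i\mu_l}\sum_j\iint g(y)g(y')\,(R\otimes R)\Big[g_j\Big(\alpha'-\beta-\frac by-\frac{b'}{y'}\Big)\Big]dy\,dy'+o(T^{-4}),
\end{equation}
where $R\otimes R$ acts on $(\alpha,\beta,b)\in\Omega_{ij}$ and $(\alpha',\beta',b')\in\Omega_{jl}$.

\begin{lemma}\label{LemBlocks}
Let $\psi$ have mean zero and bounded variation on $\RR/\mu_j\ZZ$, and let $|\lambda|,|\lambda'|\leq1$ be real. For $r,r'\geq0$ set
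$$
\Sigma_{r,r'}:=\sum(cc')^{-2s}\,\psi(\alpha'-\beta-\lambda b-\lambda'b'),
$$
where the sum is over $e\in E_{ij}$ with $2^r\leq c<2^{r+1}$ and $e'\in E_{jl}$ with $2^{r'}\leq c'<2^{r'+1}$. For $|s-1|\leq\eta/8$ we have
$$
|\Sigma_{r,r'}|\leq C\,2^{-\eta\max(r,r')/2}\,\var(\psi).
$$
If $\psi$ is smooth, then $(R\otimes R)\big[\psi(\alpha'-\beta-\lambda b-\lambda'b')\big]=\sum_{r,r'}\Sigma_{r,r'}$.
\end{lemma}

\begin{proof}
Assume $r\geq r'$, the other case being symmetric. The shifts $\lambda b$ are at most $4^{-r}$. Let $2^r\leq X\leq2^{r+1}$. By \eqref{EqBoxes}, the number of edges with $2^r\leq c<X$ and with $\beta+\lambda b$ in a given arc is proportional to the length of the arc, up to $O(2^{(2-\eta)r})$. By Koksma's inequality and partial summation, for fixed $e'$ the sum of $c^{-2s}\psi$ over $e$ is $O\big(2^{-\eta r}4^{r|s-1|}\var(\psi)\big)$. The sum of $|c'^{-2s}|$ is $O(4^{r'|s-1|})$, and the bound follows.

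Since $\psi$ has mean zero, applying $\Pi$ to either edge kills the test function. This proves the last identity for $\re s>1$. It extends by analytic continuation.
\end{proof}

Apply the lemma with $\psi=g_j$. Equation~\eqref{EqQ3} gives $Q_3=O(T^{-4})$. Together with \eqref{EqQ3Only}, this proves the first assertion of Proposition~\ref{PropQ}.

\subsection{The oscillating term}

Let $\psi_j$ be the odd $\mu_j$-periodic function which equals $x/\mu_j-1/2$ on $(0,\mu_j)$. Let $E_{j\ast}:=\bigcup_lE_{jl}$. Define
\begin{equation}\label{EqPsi}
\Psi(\tau):=-\frac8{\pi V}\lim_{r\to\infty}\ \sum_{j=1}^p\ \sum_{\substack{e,e'\in E_{j\ast}\\ c,c'<2^r}}\frac{\psi_j(\tau+\alpha-\alpha')}{(cc')^2}.
\end{equation}
Reversing an edge exchanges $\alpha$ and $\beta$. Hence Lemma~\ref{LemBlocks} shows that the limit is uniform in $\tau$. Exchanging $e$ and $e'$ shows that $\Psi$ is odd.

Each function $-\psi_j$ has only upward jumps. So the jump of the partial sums at $\tau=0$ is at least the contribution $8/(\pi Vc^4)$ of one fixed diagonal term $e=e'$. By uniform convergence, $\Psi(0^+)$ exists and is positive.

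Let $\cN$ be the union of the cosets $\alpha-\alpha'+\mu_j\ZZ$, over all $j$ and all $e,e'\in E_{j\ast}$. Let $T,s,\tau$ be as in Proposition~\ref{PropQ}. Then $T^{2-2s}\to1$ and $T\bar g\to2$. If $T\pm x$ stay at distance more than $T^{-3}$ from $\mu_j\ZZ$, the Euler-Maclaurin formula gives
$$
g_j(x)=T^{-2s}\big(\psi_j(T-x)+\psi_j(T+x)\big)+O(T^{-3}).
$$
For each fixed pair of edges in \eqref{EqQ3} we therefore have
$$
T^2g_j\Big(\alpha'-\beta-\frac by-\frac{b'}{y'}\Big)\to\psi_j(\tau+\beta-\alpha')+\psi_j(\tau+\alpha'-\beta),
$$
uniformly for $y,y'$ in the support of $g$. Lemma~\ref{LemBlocks} allows us to pass to the limit in the sum over $r,r'$. After reversal of the first edge, the two terms on the right have the same sum. Since $a_ia_l/(\mu_i\mu_l)=1/(\pi V)$, we obtain $T^4a^\top Q_3a\to-\Psi(\tau)$.

Proposition~\ref{PropQ} is proved, and with it Theorem~\ref{ThmMain}. \qed

\smallskip

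For the modular group $\cN=\mathbb Q$. The Fourier series in Remark~\ref{RemModular} follows from \eqref{EqPsi} and from Ramanujan's identity $\sum_ec^{-2}e^{2\pi im\alpha}=\zeta(2)^{-1}\sum_{d|m}d^{-1}$.

\section{Geometrically finite groups: proof of Theorem~\ref{ThmKleinian}}\label{SecKleinian}

Let $\Gamma$ be as in Theorem~\ref{ThmKleinian}, and put $t:=T^{k-2\delta}$.

\subsection{An exponential law for free edges}

Let $T'=T+O(1)$. Let $\nu$ be the measure on $[0,\infty)$ which puts mass $t\,c(e)^{-2\delta}$ at the point $2t\log c(e)$, for each $T'$-free edge $e$.

\begin{lemma}\label{LemExponential}
For every bounded interval $I\subset[0,\infty)$ we have $\nu(I)\to\big(\sum a_j\big)^2\int_Ie^{-\Theta x}dx$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and put $s:=\delta+\lambda t$. In this proof $F_{ij}$ denotes the sum of $c(e)^{-2s}$ over the $T'$-free edges in $E_{ij}$. Consider the triples $(u,v,w)$ modulo $\Gamma$ such that $(u,v)$ is $T'$-free and $d_v(u,w)>T'\pm1$. Let $\Sigma^\pm_{ij}$ be the sum of $c(u,w)^{-2s}$ over those with $u$ in the $i$-th cusp and $w$ in the $j$-th. We claim that, entry by entry,
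\begin{equation}\label{EqRenewal}
\Sigma^+\leq\Phi-F\leq\Sigma^-.
\end{equation}

A pair $(u,w)$ occurring in $\Sigma^+$ is not $T'$-free. It occurs only once. Indeed, if it occurred with both $v$ and $v'$, where $c(u,v)\leq c(u,v')$, then Lemma~\ref{LemOrder} would give $d_v(u,v')>T'$.

Conversely, suppose that $(u,w)$ is not $T'$-free. Among the points $v$ with $d_v(u,w)>T'-1$, take the one with $c(u,v)$ minimal. Suppose that $d_{v'}(u,v)>T'$ for some $v'$. By \eqref{EqInv} we get successively $d_v(u,v')<1$, $d_v(v',w)>1$ and $d_{v'}(v,w)<1$. So $d_{v'}(u,w)>T'-1$, while $c(u,v')<c(u,v)$ by \eqref{EqMult}. This contradicts minimality. Hence $(u,v)$ is $T'$-free, and \eqref{EqRenewal} is proved.

Fix $(u,v)$ and the edge of $(v,w)$. Then $w$ runs over an orbit of $\Gamma_v$. By \eqref{EqMult}, \eqref{EqParabolic} and partial summation we get, entry by entry,
$$
\Sigma^\pm=(1+o(1))\,FK\Phi,\qquad K:=\diag\Big(\frac{k_j\omega_j}{2\delta-k_j}T^{k_j-2\delta}\Big).
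$$
The matrix $K/t$ converges to a matrix $K_\infty$ with $a^\top K_\infty a=\Theta$. By \eqref{EqCounting} we have $t\Phi\to aa^\top/\lambda$, so $tF$ is bounded. By \eqref{EqRenewal}, any limit point $F_\infty$ of $tF$ satisfies
$$
F_\infty\big(\id+K_\infty aa^\top/\lambda\big)=aa^\top/\lambda.
$$
The matrix in brackets has determinant $1+\Theta/\lambda$, and the unique solution is $F_\infty=aa^\top/(\lambda+\Theta)$. Thus
$$
\int e^{-\lambda x}d\nu(x)=t\sum_{i,j}F_{ij}\to\frac{(\sum a_j)^2}{\lambda+\Theta}\quad\text{ for every }\lambda>0.
$$
We conclude by the continuity theorem for Laplace transforms.
\end{proof}

\subsection{A covering estimate}

Fix $s_0$ with $k/2<s_0<\delta$.

\begin{lemma}\label{LemUpper}
There is $C_0$ with the following property. Let $s_0\leq s\leq\delta$ and $X\geq8M^2$. Suppose that
$$
C_0\,X^{-2s}\sum\big(X/c(e)\big)^k<1,
$$
where the sum is over the $(T+16M)$-free edges with $c(e)\leq X$. Then $\dim_H(\bad_T)\leq s$.
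\end{lemma}

\begin{proof}
Let $\xi\in\bad_T$. Iterating Lemma~\ref{LemCut} gives a sequence $v_1,v_2,\dots$ with $|\xi-v_l|\leq2MD(v_l)^{-2}$. Each pair $(v_l,v_{l+1})$ is $(T+16M)$-free and has $c_l:=c(v_l,v_{l+1})\leq X$. The numbers $\rho_l:=d_{v_l}(\infty,v_{l+1})$ satisfy
$$
\rho_1\geq\frac1{4M},\qquad\rho_{l+1}\geq\frac X{4Mc_l},\qquad D(v_{l+1})=D(v_l)\,\rho_l\,c_l.
$$
By countable stability we may fix $v_1$.

Given $v_1,\dots,v_{l+1}$ and the next edge, the point $v_{l+2}$ runs over part of an orbit of $\Gamma_{v_{l+1}}$. By \eqref{EqParabolic}, the sum of $\rho_{l+1}^{-2s}$ over its possible values is at most $C_0(X/c_l)^{k-2s}$. Therefore the sum of $D(v_{m+2})^{-2s}$ over all possible sequences is at most a constant independent of $m$ times
$$
\Big(C_0\sum_ec^{-2s}(X/c)^{k-2s}\Big)^m.
$$
By hypothesis this tends to $0$. So the corresponding points $\xi$ form a set of zero $s$-dimensional Hausdorff measure.
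\end{proof}

\subsection{End of the proof}

Fix $L\geq2$ and let $T\to\infty$. The constants $C$ below do not depend on $L$.

For the lower bound take $T'=T-2$, so that $T'$-free edges are $(T,1)$-free. Lemma~\ref{LemExponential} gives $\nu([L,L+1])\geq e^{-\Theta L}/C$ for large $T$. The corresponding range of $c$ is covered by $O(1/t)$ dyadic intervals. Hence Lemma~\ref{LemLower} applies with some $X$ and $N$ such that $2t\log X\geq L$ and $N\geq e^{-\Theta L}X^{2\delta}/C$. It gives
$$
\dim_H(\bad_T)\geq\delta-\frac{\Theta L+C}{2\log X}\geq\delta-\Big(\Theta+\frac CL\Big)t.
$$

For the upper bound take $T'=T+16M$. Write $X=e^{x/(2t)}$ and set
$$
Z(x):=X^{-2\delta}\sum_{e\ T'\text{-free},\ c\leq X}(X/c)^k=\frac1t\int_{[0,x]}e^{-(\delta-k/2)(x-y)/t}\,d\nu(y).
$$
By Fubini's theorem and Lemma~\ref{LemExponential}, for large $T$ we have
$$
\int_L^{L+1}Z(x)\,dx\leq C\,\nu([L-1,L+1])+o(1)\leq Ce^{-\Theta L}.
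$$
So $Z(x)\leq Ce^{-\Theta L}$ for some $x\in[L,L+1]$. Fix $0<\lambda<\Theta$ and put $s:=\delta-\lambda t$. The hypothesis of Lemma~\ref{LemUpper} reads $C_0e^{\lambda x}Z(x)<1$, and it holds once $L$ is large enough in terms of $\lambda$. Thus $\dim_H(\bad_T)\leq\delta-\lambda t$ for large $T$.

Letting $L\to\infty$ in the lower bound and $\lambda\to\Theta$ in the upper bound proves Theorem~\ref{ThmKleinian}. \qed

\begin{thebibliography}{99}

\bibitem{Babillot} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002).

\bibitem{Bowditch} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993).

\bibitem{BPP} A. Broise-Alamichel, J. Parkkonen, F. Paulin, \emph{Equidistribution and counting under equilibrium states in negative curvature and trees}, Progr. Math. 329, Birkh\"auser, 2019. arXiv:1612.06717.

\bibitem{DOP} F. Dal'bo, J.-P. Otal, M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000).

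\bibitem{DFSU} T. Das, L. Fishman, D. Simmons, M. Urba\'nski, \emph{Hausdorff dimensions of perturbations of a conformal iterated function system via thermodynamic formalism}, arXiv:2007.10554.

\bibitem{DFL} D. Dolgopyat, B. Fayad, S. Liu, \emph{Multiple Borel Cantelli Lemma in dynamics and MultiLog law for recurrence}, arXiv:2103.08382.

\bibitem{FP} A. Ferguson, M. Pollicott, \emph{Escape rates for Gibbs measures}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem{Good} A. Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Math. 1040, Springer, 1983.

\bibitem{GJ} I. P. Goulden, D. M. Jackson, \emph{An inversion theorem for cluster decompositions of sequences with distinguished subsequences}, J. London Math. Soc. 20 (1979).

\bibitem{Hensley} D. Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992).

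\bibitem{Marchese} L. Marchese, \emph{Transfer operators and dimension of bad sets for non-uniform Fuchsian lattices}, arXiv:1812.11921.

\bibitem{PP} J. Parkkonen, F. Paulin, \emph{Counting common perpendicular arcs in negative curvature}, Ergodic Theory Dynam. Systems 37 (2017). arXiv:1305.1332.

\bibitem{Patterson} S. J. Patterson, \emph{Diophantine approximation in Fuchsian groups}, Philos. Trans. Roy. Soc. London Ser. A 282 (1976).

\bibitem{Ratner} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987).

\bibitem{Simmons} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'ik-Schmidt theorem in Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. 164 (2018).

\bibitem{SV} B. Stratmann, S. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. 71 (1995).

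\bibitem{Weil} S. Weil, \emph{Jarn\'ik-type inequalities}, Proc. London Math. Soc. 110 (2015). arXiv:1306.1314.

\end{thebibliography}

\end{document}
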